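\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Cl}{\mathsf{Cl}}
\newcommand{\md}{\mathsf{mod}\,}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kB}{\mathcal{B}}
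\newcommand{\kC}{\mathcal{C}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Non-commutative resolutions and rational surfaces]
{Non-commutative resolutions of singularities with a rational exceptional surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a singularity of any dimension having a resolution whose reduced closed
fibre is a smooth rational surface with nef conormal bundle. We prove that it has
a non-commutative resolution if and only if it is rational. This decides the
existence problem for the cone over any normal rational surface, with any
polarization. We also construct non-commutative crepant resolutions for the local
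Calabi--Yau varieties defined by nef and big vector bundles of any rank on
smooth projective surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Our model is the following statement, which rests on the work of Lipman and Wunram;
see \cite[Corollary 3.3]{DITV}. A complete normal complex surface singularity $R$
is rational if and only if it has a \emph{non-commutative resolution}, that is, an
algebra $\End_R(M)$ of finite global dimension, where $M$ is a faithful finitely
generated module.

Burban and Kalck \cite{BK} attached to a resolution $\Lambda=\End_R(R\oplus M')$
its relative singularity category
\[
\Delta_R(\Lambda)=\bigl(D^b(\md\Lambda)/\Perf(R)\bigr)^\omega ,
\]
where $\omega$ denotes idempotent completion, and determined it for nodal curves.
To use their construction in higher dimension, one has to know which singularities
have such a resolution. This is Question 1.2 of Dao, Iyama, Takahashi and Vial
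\cite{DITV}, who found necessary conditions. We answer it when the closed fibre of
a geometric resolution is a smooth rational surface with nef conormal bundle.
The ground field is $\CC$.

\begin{theorem}\label{T:A}
Let $R$ be a complete local normal domain with residue field $\CC$, and let
$\pi\colon Y\to\Spec R$ be a projective resolution. Assume that the reduced closed
fibre $S$ of $\pi$ is a smooth rational surface with nef conormal bundle. Then the
following conditions are equivalent.
\begin{enumerate}
\item[(a)] $R$ has rational singularities.
\item[(b)] $R$ has a non-commutative resolution.
\item[(c)] $R$ has a non-commutative resolution $\Lambda=\End_R(R\oplus M')$ with
$M'$ torsion free.
\end{enumerate}
If $S\not\cong\PP^2$, they are also equivalent to the existence of a tilting bundle
on $Y$. In this case one can choose $\Lambda$ such that
$D^b(\md\Lambda)\simeq D^b(\Coh Y)$.
\end{theorem}

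The singularity need not be isolated, graded or Gorenstein, and the
scheme-theoretic fibre need not be reduced. In dimension three, the theorem
covers every contraction of a smooth rational surface with ample conormal
bundle. It has the following graded counterparts.

\begin{theorem}\label{T:B}
Let $Z$ be a normal projective rational surface and $L$ an ample line bundle on
$Z$. Then $\bigoplus_{n\ge0}H^0(Z,L^n)$ has a non-commutative resolution if and
only if it has rational singularities.
\end{theorem}

\begin{theorem}\label{T:C}
Let $V$ be a nef and big vector bundle on a smooth projective surface $S$, with
$\det V\cong\omega_S^{-1}$. Then the total space of $V^\vee$ has a tilting bundle,
and $\bigoplus_{n\ge0}H^0(S,\Sym^nV)$ has a non-commutative crepant resolution.
\end{theorem}

Van den Bergh constructed tilting bundles for resolutions of rational
singularities with fibres of dimension at most one \cite{VdBflops}. For fibres of
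dimension two, Toda and Uehara \cite{TU} require an ample globally generated line
bundle $A$ with $R^2\pi_*A^{-1}=0$. On a smooth fibre such a polarization has
sectional genus zero, which leaves only $\PP^2$ and the Hirzebruch surfaces.
For $V=\omega_S^{-1}$, Theorem \ref{T:C} is due to Van den Bergh \cite{VdBnccr} for
del Pezzo surfaces and to Tomonaga \cite{Tom} for weak del Pezzo surfaces. Hanihara
and Nakajima \cite{HN} treat bundles of higher rank on certain varieties, including
some products of projective spaces and Hirzebruch surfaces. For rational surfaces,
Theorem \ref{T:B} provides a converse to \cite[Theorem 3.11]{DITV}.

Every smooth projective rational surface has a tilting bundle $E$, by Hille and
Perling \cite{HP}. Its pull-back to the total space of $L^{-1}$ is tilting when $L$
is sufficiently ample. For a given $L$, however, the vanishing of the groups
$H^1(L^n)$ gives no control over $\Ext^1(E,E\otimes L^n)$. We therefore work
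directly on $Y$. We extend a ruling of $S$ to a morphism $Y\to\PP^1$, take a bundle
which is tilting locally over $\PP^1$, and correct its summands one at a time.
Each correction is possible as soon as $H^1$ vanishes for the sheaf of
endomorphisms \emph{modulo the previous summands}. Over the generic point of
$\PP^1$ these sheaves are quotients of the direct image of $\kO_Y$. So the single
condition $H^1(Y,\kO_Y)=0$ suffices for all of them.

The use of universal extensions comes from \cite{VdBflops,HP}. The idea of working
modulo the summands already constructed is that of silting reduction
\cite{AI,IY}.

We do not settle the question of \cite{DITV} for all threefolds. Reducible
exceptional surfaces, and those which are not rational, lie outside Theorem
\ref{T:A}. Section \ref{S:remarks} exhibits an obstruction which appears when $S$
is replaced by an orbifold.

\section{Generalities on tilting over the projective line}\label{S:general}

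In this section and the next, $R$ is a finitely generated $\CC$--algebra or a
complete Noetherian local $\CC$--algebra, and $Y$ is a projective $R$--scheme.
A vector bundle $T$ on $Y$ is \emph{tilting} if $\Ext^i(T,T)=0$ for $i>0$ and $T$
generates the derived category of quasi-coherent sheaves. In this case
$D^b(\Coh Y)\simeq D^b(\md\End(T))$. If $Y$ is regular, then $\End(T)$ has finite
global dimension; see \cite[Theorem 7.6]{HVdB}.

Put $P=\PP^1_R$ and fix an $R$--morphism $g\colon Y\to P$. We write
$F(m)=F\otimes g^*\kO_P(m)$. Since $P$ is covered by two affine open sets,
$H^1(P,-)$ is right exact on coherent sheaves. The word \emph{locally} always
means locally on $P$.

Fix a locally tilting vector bundle $G$ on $Y$. Let $\mathsf V$ be the category of
vector bundles which locally belong to $\add(G)$. For $V,W\in\mathsf V$ put
$\kH(V,W)=g_*(V^\vee\otimes W)$. The higher direct images vanish, so
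\[
\Ext^i(V,W)=H^i\bigl(P,\kH(V,W)\bigr).
\]
These are finitely generated $R$--modules, and they vanish for $i\ge2$. Extensions
between objects of $\mathsf V$ split locally. Hence $\mathsf V$ is closed under
extensions.

For $T,V\in\mathsf V$, let $\kS_T(V)$ be the quotient of $\kH(V,V)$ by the ideal of
endomorphisms which locally factor through $\add(T)$. It is a coherent sheaf on $P$.

\begin{definition}
An object $T\in\mathsf V$ is \emph{rigid} if $\Ext^1(T,T)=0$. It is
\emph{saturated} if it is rigid and $T(m)\in\thick(T)$ for all $m\in\ZZ$.
\end{definition}

\begin{lemma}\label{L:approx}
Let $T$ be saturated and let $V\in\mathsf V$ satisfy $\Ext^1(T,V)=0$. Then there is
a morphism $u\colon T^n\to V$ such that $\kH(T,T^n)\to\kH(T,V)$ is surjective.
\end{lemma}

\begin{proof}
Put $\kB=\kH(T,T)$, and consider the right $\kB$--module $\kN=\kH(T,V)$. Let $u$ be
given by generators of the $R$--module $\Hom(T,V)$. Denote by $\kN'$ and $\kC$ the
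image and the cokernel of the induced map $\kB^n\to\kN$.

We have $H^0(\kN')=H^0(\kN)$ by construction, $H^1(\kN')=0$ because $H^1(\kB)=0$,
and $H^1(\kN)=0$ by assumption. Hence
$R\Hom_\kB(\kB,\kC)=R\Gamma(P,\kC)=0$. Applying $Rg_*(T^\vee\otimes-)$ to the
condition $T(m)\in\thick(T)$, we get $\kB(m)\in\thick(\kB)$. Therefore
$R\Gamma(P,\kC(m))=0$ for all $m$, and so $\kC=0$.
\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{L:add}
Let $T$ be saturated and let $V\in\mathsf V$ satisfy $H^1(P,\kS_T(V))=0$. Then
there is a bundle $V'$, locally isomorphic to $V\oplus T^c$ for some $c$, such that
$T\oplus V'$ is rigid.
\end{lemma}

\begin{proof}
Generators of $\Ext^1(T,V)$ define the first of the extensions
\[
0\to V\to V_1\to T^a\to0,\qquad 0\to T^b\to V'\to V_1\to0,
\]
and generators of $\Ext^1(V_1,T)$ define the second. Since $T$ is rigid, we obtain
$\Ext^1(T,V_1)=0$, and then
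\[
\Ext^1(T,V')=0=\Ext^1(V',T).
\]
Both sequences split locally. Thus the morphisms $V\to V_1\leftarrow V'$ are local
isomorphisms modulo $\add(T)$, and they identify the sheaves $\kS_T(V)$ and
$\kS_T(V')$.

Choose $u\colon T^n\to V'$ as in Lemma \ref{L:approx}. Every local morphism from
$T$ to $V'$ factors locally through $u$. So we have an exact sequence
\[
\kH(V',T^n)\lar\kH(V',V')\lar\kS_T(V')\lar0 .
\]
The two outer terms have vanishing $H^1$. By right exactness, so does the middle
one. This means that $\Ext^1(V',V')=0$.
\end{proof}

\begin{lemma}\label{L:saturate}
Let $T\in\mathsf V$ be rigid, and let
\[
0\lar T^c\lar W\lar T(1)\lar0
\]
be the extension defined by generators of $\Ext^1(T(1),T)$. Then $T\oplus W$ is
saturated, and $W$ locally belongs to $\add(T)$.
\end{lemma}

\begin{proof}
The sheaf $\kH(T,T(1))$ is a quotient of $\kH(T,T)^2$, so $\Ext^1(T,T(1))=0$. The
sequence then gives $\Ext^1(T,W)=0$ and $\Ext^1(W,T(1))=0$. By construction
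$\Ext^1(W,T)=0$. Consequently $\Ext^1(W,W)=0$.

The category $\thick(T\oplus W)=\thick(T\oplus T(1))$ is stable under twists, in
view of the sequences $0\to T(m-1)\to T(m)^2\to T(m+1)\to0$. The last claim holds
because the extension splits locally.
\end{proof}

\begin{theorem}\label{T:global}
Let $G=G_0\oplus\dots\oplus G_r$ be a locally tilting bundle, and put
$G_{<i}=\bigoplus_{j<i}G_j$. Assume that
\[
H^1\bigl(P,\kS_{G_{<i}}(G_i)\bigr)=0\qquad\text{for } 0\le i\le r .
\]
Then $Y$ has a tilting bundle $T\in\mathsf V$ with $G_0$ as a direct summand. If
$G_0=\kO_Y$ and $g^*g_*G\to G$ is surjective, then $T$ can be chosen globally
generated.
\end{theorem}

\begin{proof}
We construct saturated bundles $T_0,\dots,T_r$, each a direct summand of the next,
such that locally $\add(T_i)=\add(G_0\oplus\dots\oplus G_i)$.

The assumption for $i=0$ says that $G_0$ is rigid, and Lemma \ref{L:saturate} gives
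$T_0$. Suppose $T_{i-1}$ has been constructed. Then
$\kS_{T_{i-1}}(G_i)=\kS_{G_{<i}}(G_i)$, so Lemma \ref{L:add} gives a rigid bundle
$T_{i-1}\oplus G_i'$. Applying Lemma \ref{L:saturate} to it, we get $T_i$.

Put $T=T_r$. It has no higher self-extensions. Suppose that $R\Hom(T,F)=0$ for a
complex $F$ with quasi-coherent cohomology. By saturation, all twists of
$Rg_*(T^\vee\otimes F)$ have vanishing cohomology, so this complex is zero. Since
$T$ is locally a generator, $F=0$. Hence $T$ is tilting.

For the last claim, note that $T_0$ is the sum of $\kO_Y$ and an extension of
$\kO_Y(1)$ by a free sheaf. It is globally generated, because $H^1(Y,\kO_Y)=0$.
Choose $u\colon T_0^n\to T$ as in Lemma \ref{L:approx}. As $\kO_Y$ is a summand of
$T_0$, every local section of $g_*T$ lifts locally along $u$. These sections
generate $T$, since $T$ locally belongs to $\add(G)$. Thus $u$ is surjective.
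\end{proof}

Global generation lets us pass from bundles to modules.

\begin{lemma}\label{L:module}
Let $R$ be a normal domain and $\pi\colon Y\to\Spec R$ a projective resolution.
Let $T$ be a globally generated tilting bundle with $\kO_Y$ as a summand. Then
$M=H^0(Y,T)$ is torsion free and has $R$ as a summand, and
$\End_R(M)\cong\End_Y(T)$ is a non-commutative resolution of $R$.
\end{lemma}

\begin{proof}
The map $\pi^*M\to T$ is surjective and generically bijective. So $T$ is the
quotient of $\pi^*M$ by its torsion, and every endomorphism of $M$ induces one of
$T$. This is inverse to the natural map $\End_Y(T)\to\End_R(M)$. The remaining
claims are clear.
\end{proof}

\section{On fibrations by rational curves}

Call a sheaf $F$ on $Y$ \emph{$g$--generated} if $g^*g_*F\to F$ is surjective. We
need the following fact \cite[Lemma 3.2.2]{VdBflops}: if the fibres of $g$ have
dimension at most one and $A$ is a $g$--ample, $g$--generated line bundle, then
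$\kO_Y\oplus A$ is locally a generator.

\begin{theorem}\label{T:criterion}
Let $g\colon Y\to P$ satisfy the following conditions.
\begin{enumerate}
\item $H^1(Y,\kO_Y)=0$.
\item The fibres of $g$ have dimension at most one, and $R^1g_*\kO_Y=0$.
\item There are a $g$--generated line bundle $H$ and a closed subscheme
$\Sigma\subset P$, finite over $R$, such that over $P\setminus\Sigma$ the bundle
$H$ is $g$--ample and $R^1g_*H^{-1}=0$.
\end{enumerate}
Then $Y$ has a globally generated tilting bundle with $\kO_Y$ as a summand. Over
$P\setminus\Sigma$, it locally belongs to $\add(\kO_Y\oplus H)$.
\end{theorem}

\begin{proof}
1. We first construct a locally tilting bundle, following \cite{VdBflops}. Let $N$
be a $g$--generated line bundle. For $m\gg0$, the sheaf $R^1g_*N^{-1}(m)$ is
generated by finitely many global sections. They lift to $H^1(Y,N^{-1}(m))$,
because $H^2(P,-)=0$. The lifts define an extension
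\[
0\lar\kO_Y(m)^a\lar\widetilde N\lar N\lar0
\]
with $R^1g_*\widetilde N^\vee=0$. The bundle $\widetilde N$ is $g$--generated,
since $R^1g_*\kO_Y=0$.

Choose an ample globally generated line bundle $A$ on $Y$, and put
\[
G_0=\kO_Y,\qquad G_1=\widetilde H,\qquad G_2=\widetilde A,\qquad
G=G_0\oplus G_1\oplus G_2 .
\]
Locally, $G^\vee\otimes G$ is a quotient of a sum of copies of $G^\vee$. The
functor $R^1g_*$ is right exact, so $R^1g_*(G^\vee\otimes G)=0$. Moreover,
$\thick(G)$ locally contains $\kO_Y$ and $A$. Hence $G$ is locally tilting.

\smallskip\noindent
2. Let $U\subset P\setminus\Sigma$ be affine, and restrict all bundles to
$g^{-1}(U)$. By (2) and (3), the bundle $E=\kO_Y\oplus H$ is tilting there, and the
extension defining $\widetilde H$ splits. In particular, $E\in\add(G)$, so there
are no higher extensions between $E$ and $\widetilde A$ in either direction.

It follows that $\Hom(E,\widetilde A)$ is an $\End(E)$--module of finite projective
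dimension with no higher extensions into $\End(E)$. Such a module is projective.
Therefore $\widetilde A\in\add(E)$ over $U$.

\smallskip\noindent
3. We check the assumptions of Theorem \ref{T:global}. Write
$\kS_i=\kS_{G_{<i}}(G_i)$.
\begin{itemize}
\item We have $\kS_0=g_*\kO_Y$. Its $H^1$ vanishes by (1).
\item Over $P\setminus\Sigma$, the sheaf $\kS_1$ is a quotient of
$g_*(H^{-1}\otimes H)=g_*\kO_Y$, by Step 2. So the cokernel of the natural map
$g_*\kO_Y\to\kS_1$ is supported on $\Sigma$. It has vanishing $H^1$, because
$\Sigma$ is affine. The image has vanishing $H^1$ by (1). Hence $H^1(\kS_1)=0$.
\item The sheaf $\kS_2$ is supported on $\Sigma$, by Step 2. Hence $H^1(\kS_2)=0$.
\end{itemize}
Theorem \ref{T:global} now gives the tilting bundle. The last claim follows from
Step 2.
\end{proof}

\section{Description of a neighbourhood of a rational surface}\label{S:local}

Let $S\not\cong\PP^2$ be a smooth projective rational surface. Choose a birational
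morphism from $S$ to a Hirzebruch surface, and let $q\colon S\to\PP^1$ be the
induced ruling. Let $h$ be the pull-back to $S$ of a line bundle of degree one on
the fibres of the Hirzebruch surface. Then $R^1q_*\kO_S=0$ and $h$ is
$q$--generated. Over a dense open set $U_0\subset\PP^1$, the fibres of $q$ are
projective lines on which $h$ has degree one.

\begin{lemma}\label{L:nef}
Let $W$ be a nef vector bundle on $S$. Then
\[
R^1q_*W=0,\qquad R^1q_*(W\otimes h)=0,\qquad R^1q_*(W\otimes h^{-1})|_{U_0}=0 .
\]
In particular, $H^2(S,W)=0$.
\end{lemma}

\begin{proof}
Suppose that $H^1(F,W|_F)\ne0$ for a scheme-theoretic fibre $F$. Choose a minimal
divisor $0<D\le F$ with $H^1(D,W|_D)\ne0$. By duality, there is a non-zero map
$W\to\omega_D$. For each component $C$ of $D$, we have an exact sequence
\[
0\lar\omega_{D-C}\lar\omega_D\lar\omega_D|_C\lar0 .
\]
By minimality of $D$, the composite $W\to\omega_D|_C$ is non-zero. Since $W$ is
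nef, this implies $(K_S+D)\cdot C\ge0$. Summing over the components gives
$\chi(\kO_D)=-\frac12(K_S+D)\cdot D\le0$. This is impossible, because
$R^1q_*\kO_S=0$ implies $H^1(\kO_D)=0$. Hence $R^1q_*W=0$.

Locally over $\PP^1$, the bundle $W\otimes h$ is a quotient of a sum of copies of
$W$. This gives the second equality. On a fibre over $U_0$, the bundle
$W\otimes h^{-1}$ is a sum of line bundles of degree at least $-1$, which gives the
third. The last claim follows from the Leray spectral sequence.
\end{proof}

Now let $R$, $Y$ and $S$ be as in Theorem \ref{T:A}, with $S\not\cong\PP^2$. Let
$\kI$ be the ideal sheaf of $S$, and let $Y_n$ be the subscheme defined by $\kI^n$.
Each $\kI^n/\kI^{n+1}$ is a symmetric power of the conormal bundle. It is therefore
nef, and Lemma \ref{L:nef} applies to it.

\begin{lemma}\label{L:Pic}
We have $H^i(Y,\kO_Y)=0$ for $i\ge2$, and there is an exact sequence
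\[
0\lar H^1(Y,\kO_Y)\lar\Pic(Y)\lar\Pic(S)\lar0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:nef}, the sheaves $\kO_{Y_n}$ and $\kI/\kI^n$ have no cohomology in
degrees $\ge2$. The theorem on formal functions gives the first claim.

The exponential identifies $\kI/\kI^n$ with the kernel of
$\kO_{Y_n}^\times\to\kO_S^\times$. The global units on $S$ are constants, so we
obtain exact sequences
\[
0\lar H^1(\kI/\kI^n)\lar\Pic(Y_n)\lar\Pic(S)\lar0 .
\]
The left-hand terms are finite dimensional, so exactness persists in the inverse
limit. By Grothendieck's existence theorem, $\varprojlim\Pic(Y_n)=\Pic(Y)$.
Finally, $\varprojlim H^1(\kI/\kI^n)=H^1(Y,\kI)=H^1(Y,\kO_Y)$, because
$H^0(\kO_S)=\CC$ and $H^1(\kO_S)=0$.
\end{proof}

\begin{proposition}\label{P:ruling}
If $H^1(Y,\kO_Y)=0$, then $q$ extends to a morphism $Y\to\PP^1$. The induced map
$g\colon Y\to P$ satisfies the conditions of Theorem \ref{T:criterion}.
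\end{proposition}

\begin{proof}
Let $a\in\PP^1$. Choose an affine neighbourhood $U$ of $a$ and a function $s$ on
$U$ with divisor $a$. By Lemma \ref{L:nef}, the groups
$H^1(q^{-1}(U),\kI^n/\kI^{n+1})$ vanish. So $s$ lifts to a function $\hat s$ on the
open subset $q^{-1}(U)$ of the formal completion of $Y$ along $S$.

The function $\hat s$ is invertible outside $q^{-1}(a)$. It thus defines a line
bundle with a section on the formal completion. By the existence theorem, they
come from a line bundle $N_a$ on $Y$ and a section $s_a$, whose zero divisor on $S$
is the fibre over $a$.

Lemma \ref{L:Pic} gives $\Pic(Y)\cong\Pic(S)$, so $N_0\cong N_\infty$. The sections
$s_0$ and $s_\infty$ have no common zero on $S$, and hence none on $Y$. After
rescaling one of them, they define an extension of $q$. Let $H$ be the line bundle
on $Y$ extending $h$.

The closed points of $P$ are those of $\PP^1$, and every non-empty closed subset
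of $P$ contains one. Over these points, the fibres of $g$ and $q$ coincide as sets.
By semicontinuity, all fibres of $g$ have dimension at most one.

Let $F$ be a coherent sheaf on $Y$. If $R^1q_*(\kI^nF/\kI^{n+1}F)$ vanishes on an
open set $U\subset\PP^1$ for all $n$, then the theorem on formal functions shows
that $R^1g_*F$ vanishes at the points of $U$. Together with Lemma \ref{L:nef}, this
gives
\[
R^1g_*\kO_Y=0,\qquad R^1g_*(\kI\otimes H)=0,
\]
and shows that $R^1g_*H^{-1}$ vanishes at the points of $U_0$. The second equality
implies that $g_*H\to q_*h$ is surjective. By Nakayama's lemma, $H$ is
$g$--generated.

Let $\Sigma$ be the union of the support of $R^1g_*H^{-1}$ and the closed set over
which $H$ is not $g$--ample. It does not meet $U_0$. So it is proper over $R$ with
finite closed fibre, and hence finite over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Suppose first that $S\not\cong\PP^2$. If (a) holds, then Proposition
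\ref{P:ruling} and Theorem \ref{T:criterion} give a globally generated tilting
bundle with $\kO_Y$ as a summand. Lemma \ref{L:module} gives (c), together with the
derived equivalence. Clearly, (c) implies (b).

If (b) holds, then $\Cl(R)$ is finitely generated by \cite[Corollary 2.1]{DITV}.
Hence so is $\Pic(Y)$, as $\pi$ has finitely many exceptional divisors. The same
conclusion holds if $Y$ has a tilting bundle $T$. Indeed, $\End(T)$ is semiperfect,
so $K_0(Y)\cong K_0(\End(T))$ is finitely generated, and it surjects onto
$\Pic(Y)$. In both cases, Lemma \ref{L:Pic} embeds the complex vector space
$H^1(Y,\kO_Y)$ in a finitely generated abelian group. So this space is zero, and
(a) follows.

Now let $S\cong\PP^2$. Choose two functions near a point $y\in S$ which restrict to
local coordinates on $S$. Since $R$ is Henselian, their zero scheme has an open and
closed part $B$ which is finite over $R$ and meets $S$ only in $y$. It is a regular
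closed subscheme of $Y$, transversal to $S$. The blow-up of $Y$ along $B$ is
another resolution. Its reduced closed fibre is the blow-up of $S$ at $y$, and its
conormal bundle is the pull-back of the previous one. Conditions (a)--(c) depend
only on $R$, so the first case applies.
\end{proof}

\section{Connection with total spaces of vector bundles}

A vector bundle $V$ is called nef, big or semiample if the line bundle $\kO(1)$ on
the bundle $\PP(V)$ of rank one quotients has this property. For a semiample bundle
$V$ on a smooth projective surface $S$, put
\[
Y=\Spec_S(\Sym V),\qquad R=\bigoplus_{n\ge0}H^0(S,\Sym^nV).
\]
Then $R$ is a finitely generated normal domain, and the morphism
$Y\to S\times\Spec R$ is finite. So $\pi\colon Y\to\Spec R$ is projective. Its
reduced fibre over the vertex is the zero section, with conormal bundle $V$. If $V$
is big, then $\pi$ is birational.

\begin{theorem}\label{T:bundle}
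Let $V$ be a semiample vector bundle on a smooth projective rational surface $S$.
Consider the condition
\begin{equation}\label{E:van}
H^1(S,\Sym^nV)=0\qquad\text{for all } n\ge1 .
\end{equation}
If it holds, then $Y$ has a tilting bundle. If $V$ is big, then \eqref{E:van} is
equivalent to each of the conditions \textup{(a)--(c)} of Theorem \ref{T:A} for the
ring $R$.
\end{theorem}

\begin{proof}
Let $S\not\cong\PP^2$. Take for $g$ the composite
$Y\to S\times\Spec R\to\PP^1_R$, and for $H$ the pull-back of $h$. Put
$\Sigma=(\PP^1\setminus U_0)\times\Spec R$. Lemma \ref{L:nef}, applied to the
bundles $\Sym^nV$, gives conditions (2) and (3) of Theorem \ref{T:criterion}.
Condition (1) is \eqref{E:van}. So \eqref{E:van} yields a globally generated
tilting bundle with $\kO_Y$ as a summand.

Assume that $V$ is big. Since $H^2(Y,\kO_Y)=0$ by Lemma \ref{L:nef}, condition
\eqref{E:van} is equivalent to (a). It implies (c) by Lemma \ref{L:module}, and (c)
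implies (b). If (b) holds, then the completion of $R$ at the vertex has a
non-commutative resolution \cite[Lemma 3.5]{DITV}. By Theorem \ref{T:A}, the
completion of the finitely generated graded module $H^1(Y,\kO_Y)$ vanishes. This
gives \eqref{E:van}.

Let $S\cong\PP^2$. Pulling $V$ back to the blow-up of a point changes neither $R$
nor \eqref{E:van}, so the equivalences follow from the previous case. For the
tilting bundle on $Y$ itself, we use the theorem of Toda and Uehara
\cite[Section 6]{TU}. It provides one whenever $R\pi_*\kO_Y=\kO$, the fibres of
$\pi$ have dimension at most two, and $R^2\pi_*A^{-1}=0$ for an ample globally
generated line bundle $A$. Take for $A$ the pull-back of $\kO_{\PP^2}(1)$. The
space $H^2(\PP^2,\Sym^nV(-1))$ is dual to $\Hom(\Sym^nV,\kO(-2))$, which vanishes
because $\Sym^nV$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $S\to Z$ be a resolution, and let $V$ be the pull-back of $L$. It is semiample
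and big, and it has the same section ring as $L$. Apply Theorem \ref{T:bundle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $r$ be the rank of $V$. The anticanonical bundle of $\PP(V)$ is $\kO(r)$, which
is nef and big. By the base point free theorem, $V$ is semiample. Moreover,
$\PP(V)$ is rationally connected \cite{Zhang}, so $S$ is rational.

We have $\omega_Y\cong\kO_Y$. The Grauert--Riemenschneider theorem gives
\eqref{E:van} and shows that $R$ is Gorenstein with rational singularities. Let $T$
be a tilting bundle from Theorem \ref{T:bundle}, and put $\Lambda=\End(T)$. This
algebra has finite global dimension. Grothendieck duality gives
\[
R\Hom_R(\Lambda,R)\cong R\Gamma(Y,T\otimes T^\vee)\cong\Lambda ,
\]
so $\Lambda$ is a maximal Cohen--Macaulay $R$--module. Let $M$ be the reflexive
hull of $H^0(Y,T)$. The map $\Lambda\to\End_R(M)$ is an isomorphism in codimension
one between reflexive modules, hence an isomorphism. Thus $\Lambda$ is a
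non-commutative crepant resolution in the sense of \cite{VdBnccr}.
\end{proof}

\begin{example}
Let $R$ be the quotient of $\CC[x_0,\dots,x_4]$ by the maximal minors of a general
$3\times4$ matrix of linear forms. This is the cone over a Bordiga surface, the
blow-up of $\PP^2$ at ten points. The ring $R$ is Cohen--Macaulay, so \eqref{E:van}
holds and $R$ has a non-commutative resolution. Here the surface is neither toric
nor weak del Pezzo, and the polarization has sectional genus three.
\end{example}

\section{Concluding remarks}\label{S:remarks}

For the resolutions constructed above, the relative singularity category has a
geometric description. Its Grothendieck group can be read off from $S$; compare
\cite[Theorem 3.2]{BK}.

\begin{proposition}\label{P:Delta}
In Theorem \ref{T:A}, assume that $R$ has rational singularities and that
$S\not\cong\PP^2$ has Picard number $\rho$. For the algebra $\Lambda$ constructed
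in the proof, we have
\[
\Delta_R(\Lambda)\simeq\bigl(D^b(\Coh Y)/\thick(\kO_Y)\bigr)^\omega,\qquad
K_0\bigl(\Delta_R(\Lambda)\bigr)\cong\ZZ^{\rho+1}.
\]
\end{proposition}

\begin{proof}
The tilting equivalence sends $\kO_Y$ to the projective module defined by the
idempotent $e$ of the summand $R$. This proves the first claim.

The equivalence is $R$--linear, so it identifies the complexes supported on $S$
with the complexes having cohomology of finite length. By d\'evissage, the number
of simple $\Lambda$--modules is the rank of $K_0(S)$, which is $\rho+2$. By
\cite[Section 2]{KY}, the category $\Delta_R(\Lambda)$ is the perfect derived
category of a non-positive dg algebra with $H^0=\Lambda/\Lambda e\Lambda$. Its
Grothendieck group is therefore free on the $\rho+1$ indecomposable projective
$\Lambda/\Lambda e\Lambda$--modules.
\end{proof}

\begin{remark}
In the setting of Proposition \ref{P:Delta}, assume that $R$ has dimension three.
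Assume also that $\kO_Y(-S)|_S$ is ample, of degree at least two on the fibres of
$q$. Then $M=H^0(Y,T)$ is reflexive.

Indeed, $\pi$ is an isomorphism outside $S$, so it suffices to show that
$H^1_S(Y,T)=0$. This group is Matlis dual to
\[
H^2(Y,T^\vee\otimes\omega_Y)=H^1\bigl(P,R^1g_*(T^\vee\otimes\omega_Y)\bigr).
\]
By adjunction, $\omega_Y$ has non-negative degree on the fibres over $U_0$. Hence
$T^\vee\otimes\omega_Y$ restricts there to a sum of line bundles of degree at least
$-1$. As in Proposition \ref{P:ruling}, its first direct image has support finite
over $R$, and the group vanishes.
\end{remark}

Finally, we show that a new obstruction appears for orbifolds. Consider
\[
R=\CC[x,y,z,t]/(x^2+y^3+z^5+t^7),\qquad \deg(x,y,z,t)=(105,70,42,30).
\]
This is an isolated compound Du Val singularity, hence a rational one. It is a cone
over the orbifold obtained from $\PP^2$ by attaching the orders $2,3,5,7$ to four
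general lines.

\begin{proposition}\label{P:orbifold}
No graded $R$--module which is locally free on the punctured spectrum gives a
non-commutative resolution of $R$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda=\End_R(M)$ is such a resolution. The element
$\sigma=-1\in\CC^\times$ acts on $\Lambda$ through the grading. On $R$, it changes
the sign of $x$ and fixes $y,z,t$. The skew group algebra
$\widehat\Lambda\rtimes\langle\sigma\rangle$ is semiperfect of finite global
dimension. So its finitely generated modules have a finitely generated
Grothendieck group.

On the punctured spectrum $U$ of $\widehat R$, the algebra $\widehat\Lambda$ is
equivariantly Morita equivalent to $\kO_U$. By localization, the equivariant
Grothendieck group $K_0^\sigma(U)$ is finitely generated.

Let $F=\{x=0\}\subset U$ be the fixed locus. Restricting to $F$ and taking the
difference of the two eigenbundles defines a map $K_0^\sigma(U)\to K_0(F)$. The
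conormal bundle of $F$ is trivial, and $\sigma$ acts on it by $-1$. Hence the
composite $K_0(F)\to K_0^\sigma(U)\to K_0(F)$ with the push-forward is
multiplication by $2$.

It follows that $K_0(F)$ has finite rank, and so does the class group of
$\CC[[y,z,t]]/(y^3+z^5+t^7)$. By \cite[Corollary 3.3]{DITV}, this surface
singularity would be rational. But a hypersurface singularity of dimension two and
multiplicity three is not rational.
\end{proof}

We do not know whether this ring has an ungraded non-commutative resolution.

\section{Summary}

Let $R$ be a complete normal singularity with a projective resolution $Y$, whose
reduced closed fibre $S$ is a smooth rational surface with nef conormal bundle.
\begin{itemize}
\item The ring $R$ has a non-commutative resolution if and only if it has rational
singularities; see Theorem \ref{T:A}.
\item In that case, for $S\not\cong\PP^2$, there is such a resolution $\Lambda$
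derived equivalent to $Y$, and $K_0(\Delta_R(\Lambda))\cong\ZZ^{\rho(S)+1}$; see
Proposition \ref{P:Delta}.
\item The same existence criterion holds for the cone over any polarized normal
rational surface; see Theorem \ref{T:B}.
\end{itemize}
In the Calabi--Yau case, the construction gives non-commutative crepant resolutions
for nef and big vector bundles of any rank on surfaces; see Theorem \ref{T:C}.

\end{document}
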